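\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\divt}{div}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\title[A short proof of H\"older continuity]{A short proof of local H\"older
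continuity for doubly nonlinear parabolic equations in measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{H\"older continuity, doubly nonlinear equation, intrinsic scaling,
doubling measure}
\subjclass[2020]{Primary 35B65. Secondary 35K65, 35K67}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Henriques and Laleoglu: for $p>2$ and
$0<q<1$, bounded nonnegative weak solutions of $\partial_t u^q=\Delta_p u$ are
locally H\"older continuous whenever the underlying measure is doubling and
supports a weak $(1,p)$-Poincar\'e inequality. One intrinsic time scale serves
both near zero and away from zero. The oscillation is reduced by one application
of the Poincar\'e inequality and one De Giorgi recursion, both based on the same
energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of bounded nonnegative weak solutions of
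\begin{equation}\label{equation}
\frac{\partial (u^{q})}{\partial t}-\divt\big(|\nabla u|^{p-2}\nabla u\big)=0,
\qquad p>2,\quad 0<q<1.
\end{equation}
Henriques and Laleoglu \cite{HL} proved that they are locally H\"older continuous
when the equation is understood with respect to a doubling measure that supports a
Poincar\'e inequality. Our aim is a simpler proof under the same hypotheses. The
only substantial result we quote is the Sobolev inequality for such measures.

The equation degenerates where $\nabla u=0$ and is singular where $u=0$. The
established way to handle this is DiBenedetto's intrinsic scaling \cite{DiBe93},
combined with two case distinctions. First, the solution is either close to zero
or away from zero, relative to its oscillation, and each regime receives its own
geometry; see \cite[Section 1.3]{CHKL} for a recent account. Second, one studies
two measure-theoretic alternatives by different arguments. In \cite{HL} this takes
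energy estimates, two logarithmic estimates and three De Giorgi iterations, which
are then adapted to the second regime. It also takes the annular decay of the
measure and the Keith--Zhong theorem \cite{KZ}. Earlier results on related
equations include \cite{PV} and, in measure spaces, \cite{KSU}.

For the Lebesgue measure the proof has since been simplified, and the closest work
is that of B\"ogelein, Duzaar, Liao and Sch\"atzler \cite{BDLS}. They treat signed
solutions with $0<q<p-1$ and give two proofs without logarithmic estimates. One
follows DiBenedetto's scheme. The other, in the spirit of \cite{GSV}, invokes the
expansion of positivity for the degenerate $p$-Laplace equation \cite{DGV}, a
theorem which itself requires propagation of measure in time, an exponential
change of variables, a shrinking lemma and a De Giorgi iteration. Cassanello and
Henriques \cite{CH} use a separate expansion of positivity for each alternative.

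The proof below rests on two observations. The first is that an interval of values
$[a,b]$ carries the time scale
\[
\frac{b^q-a^q}{(b-a)^{p-1}},
\]
and that all one needs to know about the power $q$ is that this scale grows at a
definite rate when the interval shrinks. This property survives translations and
reflections of $u$. Hence zero is no longer a special value, and lowering the
supremum is the same problem as raising the infimum.

The second is that a sublevel set has to be made small at \emph{one} time only. For
this it suffices that $u$ lie above its middle level on half of a ball for a fixed
proportion of the times, which is always true up to a reflection. There is thus no
need to propagate a density in time beforehand. That step is the usual reason for
logarithmic estimates, annular decay and the exponential change of variables, and
none of these appears here. Nor do we use the Keith--Zhong theorem.

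The individual tools have precedents. The energy estimate is the standard one,
justified by the convexity argument of Alt and Luckhaus \cite{AL}.
Lemma~\ref{good_time} is a form of De Giorgi's shrinking lemma \cite{DG}, proved
with a piecewise linear version of Moser's logarithm \cite{Moser}.
Lemma~\ref{de_giorgi} combines the two usual De Giorgi lemmas, with and without
initial data (cf.\ \cite[Lemmas 3.1 and 3.2]{BDLS}). A statement of the same form,
with a measure condition on one time slice, is known for nonlocal De Giorgi classes
\cite{CN}; see also \cite{Liao} for related nonlocal arguments. The need to fit the
time scales of both ends of the range into one cylinder is discussed in
\cite{CHKL}. Our contribution is the symmetric formulation and the way the two
lemmas are joined.

Section 2 fixes the setting and states the theorem. Section 3 introduces the time
scale and proves the energy estimate. The reduction of the oscillation and its
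iteration occupy Section 4.

\section{Preliminaries and main result}

Let $U\subset\R^d$ be open, and let $\mu$ be a Borel measure which is positive and
finite on the open balls $B(x,r)\Subset U$. We write $d\nu=d\mu\,dt$, and
$w_B=\dashint_B w\,d\mu$ for the mean of $w$ over $B$. The spaces $H^{1,p}(U;\mu)$
and $H^{1,p}_0(U;\mu)$ are obtained by completing the smooth functions,
respectively those with compact support, in the norm
$(\int_U(|w|^p+|\nabla w|^p)\,d\mu)^{1/p}$.

We call $\mu$ \emph{doubling} if $\mu(B(x,2r))\le D_0\,\mu(B(x,r))$ whenever
$B(x,2r)\Subset U$. It supports a \emph{weak $(1,p)$-Poincar\'e inequality} if, for
some $P_0>0$ and $\tau\ge1$,
\begin{equation}\label{poincare}
\dashint_{B(x,r)}|w-w_{B(x,r)}|\,d\mu
\le P_0\,r\left(\dashint_{B(x,\tau r)}|\nabla w|^p\,d\mu\right)^{1/p}
\end{equation}
whenever $B(x,\tau r)\Subset U$ and $w\in H^{1,p}_{loc}(U;\mu)$.

These two properties imply a Sobolev inequality (see \cite[Theorem 5.1]{HK} and
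\cite[Section 2]{KS}): there are $\kappa>p$, $S_0>0$ and $\tau'\ge\tau$, depending
only on $p,D_0,P_0,\tau$, such that
\begin{equation}\label{sobolev}
\left(\dashint_{B(x,r)}|w|^\kappa\,d\mu\right)^{1/\kappa}
\le S_0\,r\left(\dashint_{B(x,r)}|\nabla w|^p\,d\mu\right)^{1/p}
\end{equation}
whenever $B(x,\tau'r)\Subset U$ and $w\in H_0^{1,p}(B(x,r);\mu)$. By doubling,
enlarging $\tau$ in \eqref{poincare} only changes $P_0$, so we take $\tau=\tau'$.
We also use the basic calculus of these spaces \cite{HKM}: the product rule with
cutoff functions, and the formula $\nabla(w-k)_-=-\chi_{\{w<k\}}\nabla w$ for the
truncation $(w-k)_-=\max\{k-w,0\}$.

\begin{definition}
A nonnegative function $u\in L^p_{loc}(T_1,T_2;H^{1,p}_{loc}(U;\mu))$ is a weak
solution of \eqref{equation} in $U\times(T_1,T_2)$ if
\begin{equation}\label{weak}
\int_{T_1}^{T_2}\!\!\int_U\Big(|\nabla u|^{p-2}\nabla u\cdot\nabla\eta
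-u^q\,\frac{\partial\eta}{\partial t}\Big)\,d\nu=0
\qquad\text{for all }\eta\in C_0^\infty(U\times(T_1,T_2)).
\end{equation}
\end{definition}

\begin{theorem}[Henriques and Laleoglu \cite{HL}]\label{main_theorem}
Suppose that $p>2$, $0<q<1$, and that $\mu$ is a doubling measure supporting a weak
$(1,p)$-Poincar\'e inequality. Then every bounded nonnegative weak solution of
\eqref{equation} has a locally H\"older continuous representative.
\end{theorem}

\begin{remark}
As in \cite{HL}, the principal part may be replaced by any field with $p$-growth,
and we write the proof in that generality; see \eqref{structure}. The same proof
covers signed solutions and all $0<q<p-1$; see Remark~\ref{signed}.
\end{remark}

Our cylinders are $Q_{x_0,t_0}(s,r)=B(x_0,r)\times(t_0-s,t_0)$, and they are always
assumed to be compactly contained in $U\times(T_1,T_2)$. When the vertex is the
origin we write $Q(s,r)$ and $B(r)$. The Lebesgue measure of $E\subset\R$ is $|E|$.
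Finally, we recall the lemma on fast geometric convergence.

\begin{lemma}\label{geometric}
Let $Z_n\ge0$ satisfy $Z_{n+1}\le Kb^nZ_n^{1+\zeta}$, where $K,\zeta>0$ and $b>1$.
If $Z_0\le K^{-1/\zeta}b^{-1/\zeta^2}$, then $Z_n\to0$.
\end{lemma}

\begin{proof}
By induction, $Z_n\le b^{-n/\zeta}Z_0$.
\end{proof}

\section{Encoding the double nonlinearity and deriving the energy estimate}

From now on $u\in L^p_{loc}(T_1,T_2;H^{1,p}_{loc}(U;\mu))$ takes its values in a
compact interval $I_*$ and solves
\begin{equation}\label{general}
\frac{\partial\beta(u)}{\partial t}-\divt\cA=0
\end{equation}
in the sense of \eqref{weak}. Here $\beta$ is continuous and strictly increasing on
$I_*$, and $\cA=\cA(x,t)$ is a measurable vector field such that, for some
constants $\cA_0,\cA_1>0$,
\begin{equation}\label{structure}
\cA\cdot\nabla u\ge\cA_0|\nabla u|^p,\qquad |\cA|\le\cA_1|\nabla u|^{p-1}.
\end{equation}
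The \emph{time scale} of an interval $I=[a,b]\subset I_*$, $a<b$, is
\[
\theta(I)=\theta[a,b]=\frac{\beta(b)-\beta(a)}{(b-a)^{p-1}}.
\]
We assume that there are $\gamma\in(0,1]$ and $\varepsilon>0$ such that
\begin{equation}\label{scale}
\gamma\left(\frac{|I|}{|J|}\right)^{\varepsilon}
\le\frac{\theta(J)}{\theta(I)}
\le\left(\frac{|I|}{|J|}\right)^{p-1}
\qquad\text{for all intervals }J\subset I\subset I_*.
\end{equation}
The upper bound merely says that $\beta$ is increasing. The lower bound gives, in
particular, $\theta(J)\ge\gamma\,\theta(I)$.

A solution of \eqref{equation} with $0\le u\le M$ fits this framework, with
$I_*=[0,M]$ and $\beta(s)=s^q$. Indeed, let $J\subset I=[a,b]\subset I_*$. Then
$\beta'\ge qb^{q-1}$ on $(a,b)$, whereas $b^q-a^q\le b^{q-1}(b-a)$. Hence
\[
\theta(J)\ge q\,b^{q-1}|J|^{2-p},\qquad\theta(I)\le b^{q-1}|I|^{2-p},
\]
and \eqref{scale} holds with $\gamma=q$ and $\varepsilon=p-2$.

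The \emph{data} are $p,\gamma,\varepsilon,\cA_0,\cA_1,D_0,P_0,\tau$. The letter $C$
denotes positive constants that depend only on them.

\begin{remark}\label{symmetry}
The framework is invariant under translations and reflections of $u$. For $c\in\R$,
the function $\pm(u-c)$ solves \eqref{general} with the nonlinearity
$s\mapsto\pm\beta(c\pm s)$ and the field $\pm\cA$. Corresponding intervals have the
same time scale, so \eqref{structure} and \eqref{scale} hold with the same
constants.
\end{remark}

It is therefore enough to study truncations from below, in a cylinder where
$u\ge0$. For $[0,k]\subset I_*$ and $0\le a\in I_*$, put
\[
\cJ_k(a)=\int_0^k\big(\beta(\xi)-\beta(a)\big)_+\,d\xi .
\]
We need three properties of this function. Integrating the inequality
$X_+-Y_+\le\chi_{\{X>0\}}(X-Y)$, with $X=\beta(\xi)-\beta(a)$ and
$Y=\beta(\xi)-\beta(b)$, gives
\begin{equation}\label{convex}
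\cJ_k(a)-\cJ_k(b)\le(a-k)_-\big(\beta(b)-\beta(a)\big).
\end{equation}
Next, if $0<\ell\le k$, then
\begin{equation}\label{upper}
\cJ_\ell(a)\le k\big(\beta(k)-\beta(0)\big)\chi_{\{a<\ell\}}
=k^p\,\theta[0,k]\,\chi_{\{a<\ell\}}.
\end{equation}
If moreover $a\le\ell-2h$ for some $h>0$, we integrate over $(\ell-h,\ell)$ only
and use \eqref{scale} to find
\begin{equation}\label{lower}
\cJ_\ell(a)\ge h\big(\beta(\ell-h)-\beta(\ell-2h)\big)
=h^p\,\theta[\ell-2h,\ell-h]\ge\gamma\,h^p\,\theta[0,k].
\end{equation}

\begin{lemma}\label{energy}
Let $u\ge0$ in $Q(T,\varrho)$, let $[0,k]\subset I_*$, and let
$\varphi\in C_0^\infty(B(\varrho))$ be nonnegative. For all $s<t$ in $(-T,0)$
outside a null set of times,
\begin{equation}\label{energy_estimate}
\begin{split}
\int\cJ_k(u(\cdot,t))\,\varphi^p\,d\mu
&+\frac1C\int_s^t\!\!\int\big|\nabla\big((u-k)_-\varphi\big)\big|^p\,d\nu\\
&\le\int\cJ_k(u(\cdot,s))\,\varphi^p\,d\mu
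+C\int_s^t\!\!\int(u-k)_-^p|\nabla\varphi|^p\,d\nu .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{general} with products of a function of $t$ and a function
$\eta\in C_0^\infty(B(\varrho))$ shows that
\begin{equation}\label{slices}
\int\big(\beta(u(\cdot,z'))-\beta(u(\cdot,z))\big)\,\eta\,d\mu
=\int_{z'}^{z}\!\!\int\cA\cdot\nabla\eta\,d\nu
\end{equation}
for all times $z'<z$ outside a null set. We use this for a countable dense family
of functions $\eta$. Since $\beta(u)$ is bounded and $\cA\in L^{p/(p-1)}_{loc}$, the
identity extends to all $\eta\in H_0^{1,p}(B(\varrho);\mu)$, with a null set
independent of $\eta$.

Set $G(z)=\int\cJ_k(u(\cdot,z))\varphi^p\,d\mu$ and $\psi=(u-k)_-\varphi^p$. For
small $h>0$, let $\cA^h(\cdot,z)$ be the mean of $\cA$ over the times $(z-h,z)$. By
\eqref{convex}, and \eqref{slices} with $\eta=\psi(\cdot,z)$,
\[
\frac{G(z)-G(z-h)}{h}\le\int\cA^h(\cdot,z)\cdot\nabla\psi(\cdot,z)\,d\mu
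\qquad\text{for a.e. }z\in(-T+h,0).
\]
Integrate over $z\in(s,t)$, where $s$ and $t$ are Lebesgue points of $G$, and let
$h\to0$. As $\cA^h\to\cA$ in $L^{p/(p-1)}(B(\varrho)\times(s,t))$, we obtain
\[
G(t)-G(s)\le\int_s^t\!\!\int\cA\cdot\nabla\psi\,d\nu .
\]
By \eqref{structure} and Young's inequality,
\[
\cA\cdot\nabla\psi
\le-\frac{\cA_0}{2}\,|\nabla(u-k)_-|^p\varphi^p+C(u-k)_-^p|\nabla\varphi|^p,
\]
and \eqref{energy_estimate} follows from the product rule.
\end{proof}

\section{Analysis of the oscillation}

In the next two lemmas $r>0$, $\delta\in(0,1)$ and $[0,k]\subset I_*$, and we
suppose that
\begin{equation}\label{standing}
u\ge0\quad\text{in }Q(T,2\tau r),\qquad\text{where}\quad T=\delta\,\theta[0,k]\,r^p .
\end{equation}
We abbreviate $B=B(r)$ and
\[
y(t)=\frac{\mu(\{x\in B:u(x,t)<k\})}{\mu(B)} .
\]
In their proofs, the constants $C$ do not depend on $\delta$.

\subsection{Finding a good time level}

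\begin{lemma}\label{good_time}
Assume \eqref{standing}. Let $\lambda$ be a positive integer with
$2^\lambda k\in I_*$, and suppose that
\begin{equation}\label{half}
\mu(\{x\in B:u(x,t)\ge2^\lambda k\})\ge\tfrac12\,\mu(B)
\end{equation}
for all $t$ in a set $E\subset(-T,0)$ with $|E|\ge T/4$. Then
\[
\dashint_E y(t)^p\,dt\le\frac{C_*}{\delta\,\lambda^{p-1}},
\]
where $C_*$ depends only on the data.
\end{lemma}

\begin{proof}
Let $\ell_j=2^jk$. For $1\le j\le\lambda$, apply Lemma~\ref{energy} at the level
$\ell_j$, with a cutoff function $\varphi\in C_0^\infty(B(2\tau r))$ such that
$0\le\varphi\le1$, $\varphi=1$ in $B(\tau r)$ and $|\nabla\varphi|\le2/r$. By
\eqref{upper} and doubling,
\begin{equation}\label{each_level}
\frac{r^p}{\ell_j^p}\int_{-T}^0\dashint_{B(\tau r)}|\nabla(u-\ell_j)_-|^p\,d\mu\,dt
\le C\big(\theta[0,\ell_j]\,r^p+T\big)\le\frac{CT}{\delta},
\end{equation}
because $\theta[0,\ell_j]\le\theta[0,k]/\gamma$. Now consider
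\[
w=\sum_{j=1}^{\lambda}\frac{(u-\ell_j)_--(u-\ell_{j-1})_-}{\ell_{j-1}} .
\]
The $j$-th term lies in $[0,1]$, equals $1$ where $u\le\ell_{j-1}$, and vanishes
where $u\ge\ell_j$. Its gradient vanishes outside $\{\ell_{j-1}\le u<\ell_j\}$.
These sets are disjoint, so
\begin{equation}\label{disjoint}
|\nabla w|^p\le\sum_{j=1}^\lambda\frac{2^p}{\ell_j^p}\,|\nabla(u-\ell_j)_-|^p .
\end{equation}
At a time $t\in E$ we have $w_B\le\lambda/2$ by \eqref{half}, while $w=\lambda$
where $u<k$. Thus \eqref{poincare} gives, for a.e.\ $t\in E$,
\[
\Big(\frac\lambda2\,y(t)\Big)^p
\le\Big(\dashint_B|w-w_B|\,d\mu\Big)^p
\le P_0^p\,r^p\dashint_{B(\tau r)}|\nabla w|^p\,d\mu .
\]
Integrating over $E$ and using \eqref{disjoint} and \eqref{each_level}, we conclude
that $\lambda^p\int_Ey^p\,dt\le C\lambda T/\delta$.
\end{proof}

\subsection{From one time level to a pointwise bound}

\begin{lemma}\label{de_giorgi}
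There are $\delta,\alpha_0\in(0,1)$, depending only on the data, with the following
property. If \eqref{standing} holds and $y\le\alpha_0$ on a subset of $(-T,-T/2)$
of positive measure, then
\[
u\ge\frac k2\qquad\text{a.e. in }Q\Big(\frac T4,\frac r2\Big).
\]
\end{lemma}

\begin{proof}
Let $\zeta=1-p/\kappa\in(0,1)$, fix an integer $N>1/\zeta$, and put
$\alpha_0=\delta^N$. The number $\delta$ will be chosen at the end.

\smallskip
\emph{Step 1: the recursion.} For $n\ge0$ and $-1<t<0$, define
\begin{gather*}
k_n=\frac k2(1+2^{-n}),\qquad B_n=B\Big(\frac r2(1+2^{-n})\Big),\\
y_n(t)=\frac{\mu(\{x\in B_n:u(x,Tt)<k_n\})}{\mu(B)} .
\end{gather*}
Then $y_{n+1}\le y_n\le1$ and $y_0(t)=y(Tt)$. Take $\varphi_n\in C_0^\infty(B_n)$
with $0\le\varphi_n\le1$, $\varphi_n=1$ in $B_{n+1}$ and
$|\nabla\varphi_n|\le2^{n+3}/r$. Where $u<k_{n+1}$, we have $(u-k_n)_-\ge2h$ with
$h=2^{-n-3}k$. Hence \eqref{lower} and \eqref{sobolev} show that, at the time $Tt$,
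\begin{align*}
\dashint_B\cJ_{k_n}(u)\,\varphi_n^p\,d\mu&\ge\gamma\,h^p\,\theta[0,k]\,y_{n+1}(t),\\
\dashint_B\big|\nabla\big((u-k_n)_-\varphi_n\big)\big|^p\,d\mu
&\ge\Big(\frac{2h}{S_0r}\Big)^p\,y_{n+1}(t)^{1-\zeta}.
\end{align*}
Insert these bounds into \eqref{energy_estimate}, written for $k_n$ and $\varphi_n$
between the times $Ts$ and $Tt$. On the right use \eqref{upper} and
$(u-k_n)_-\le k$, and divide by $k^p\,\theta[0,k]\,\mu(B)$. Since
$T=\delta\,\theta[0,k]\,r^p$, the result is
\begin{equation}\label{recursion}
y_{n+1}(t)+\delta\int_s^ty_{n+1}^{1-\zeta}\,dz
\le C\,4^{np}\Big(y_n(s)+\delta\int_s^0y_n\,dz\Big).
\end{equation}
This holds for all $n$ and all $s<t$ in $(-1,0)$ outside one null set.

\smallskip
\emph{Step 2: each of the first $N$ steps gains a factor $\delta$.} By hypothesis
there is $s_0\in(-1,-\frac12)$, outside that null set, such that
$y_n(s_0)\le y_0(s_0)\le\delta^N$ for all $n$. Suppose that $n<N$ and
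$y_n\le C_n\delta^n$ a.e.\ in $(s_0,0)$, as is the case for $n=0$ with $C_0=1$. Then
\eqref{recursion} with $s=s_0$ gives
\[
y_{n+1}\le C\,4^{np}(1+C_n)\,\delta^{n+1}=:C_{n+1}\delta^{n+1}
\qquad\text{a.e. in }(s_0,0).
\]
By induction,
\begin{equation}\label{start}
y_N\le C_N\,\delta^N\qquad\text{a.e. in }(-\tfrac12,0),
\end{equation}
where $C_N$ depends only on the data.

\smallskip
\emph{Step 3: the remaining steps converge.} Let $t_n=-\frac14(1+2^{-n})$ and
$Y_n=\int_{t_n}^0y_n\,dz$. For $t>t_{n+1}$, average \eqref{recursion} over
$s\in(t_n,t_{n+1})$, an interval of length $2^{-n-3}$. This yields
\[
\esssup_{(t_{n+1},0)}y_{n+1}+\delta\int_{t_{n+1}}^0y_{n+1}^{1-\zeta}\,dz
\le C\,8^{np}\,Y_n .
\]
Writing $y_{n+1}=y_{n+1}^{\zeta}\,y_{n+1}^{1-\zeta}$, we deduce that
\[
Y_{n+1}\le C\,\delta^{-1}b^n\,Y_n^{1+\zeta},\qquad b=8^{p(1+\zeta)} .
\]
By this and \eqref{start}, the numbers $Z_n=\delta^{-1/\zeta}\,Y_{N+n}$ satisfy
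\[
Z_{n+1}\le(Cb^N)\,b^nZ_n^{1+\zeta},\qquad Z_0\le C_N\,\delta^{N-1/\zeta}.
\]
As $N>1/\zeta$, we can fix $\delta$, in terms of the data, so small that
Lemma~\ref{geometric} applies. Then $Y_n\to0$. The claim follows, since the set
$\{u<k/2\}\cap Q(T/4,r/2)$ has $\nu$-measure at most $T\mu(B)Y_n$ for every $n$.
\end{proof}

\subsection{Reducing the oscillation}

With $\delta$ and $\alpha_0$ from Lemma~\ref{de_giorgi}, fix a positive integer
$\lambda$ so large that
\begin{equation}\label{choice}
\frac{C_*}{\delta\,\lambda^{p-1}}<\alpha_0^p
\quad\text{and}\quad\gamma\,\delta\Lambda\ge1,
\qquad\text{where }\Lambda=2^{(\lambda+1)(p-1)} .
\end{equation}
Put $\sigma=1-\frac12(\gamma/\Lambda)^{1/\varepsilon}\in(\frac12,1)$. All these
numbers depend only on the data.

\begin{corollary}\label{reduction}
Let $I\subset I_*$ be a closed interval of positive length, and let
$T=\delta\Lambda\,\theta(I)\,r^p$. If $u\in I$ a.e.\ in $Q(T,2\tau r)$, then there
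is a closed interval $I'\subset I$ with $|I'|=\sigma|I|$ such that $u\in I'$ a.e.\
in $Q(T/4,r/2)$.
\end{corollary}

\begin{proof}
Let $m$ be the midpoint of $I$ and $\omega=|I|$. At almost every time, one of the
sets $\{u\ge m\}$ and $\{u\le m\}$ fills at least half of $B=B(r)$. So one of them
does this for all times in a set $E\subset(-T,-T/2)$ with $|E|\ge T/4$. By
Remark~\ref{symmetry} we may assume that it is the first, and that $I=[0,\omega]$.
This normalization does not change $T$.

The function $k\mapsto\theta[0,k]$ is continuous on $(0,\omega]$, equals
$\theta(I)$ at $k=\omega$, and tends to infinity as $k\to0$ by \eqref{scale}. Choose
$k$ with
\[
\theta[0,k]=\Lambda\,\theta(I).
\]
Then \eqref{standing} holds. Moreover, \eqref{scale} reads
$\gamma(\omega/k)^\varepsilon\le\Lambda\le(\omega/k)^{p-1}$, that is,
\[
\frac k2\ge(1-\sigma)\,\omega\qquad\text{and}\qquad 2^\lambda k\le\frac\omega2=m .
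\]
The second inequality gives \eqref{half} for $t\in E$. By Lemma~\ref{good_time} and
\eqref{choice}, $y\le\alpha_0$ on a subset of $E$ of positive measure.
Lemma~\ref{de_giorgi} and the first inequality now give $u\ge(1-\sigma)\omega$
a.e.\ in $Q(T/4,r/2)$. Take $I'=[(1-\sigma)\omega,\omega]$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main_theorem}}

Iterating the corollary gives a quantitative form of the result.

\begin{theorem}\label{decay}
There are $C>0$ and $\alpha\in(0,1)$, depending only on the data, with the
following property. If $I\subset I_*$ is a closed interval of positive length and
$u\in I$ a.e.\ in $Q_{x,t}(\theta(I)R^p,R)$, then
\[
\essosc_{Q_{x,t}(\theta(I)\varrho^p,\varrho)}u
\le C\Big(\frac\varrho R\Big)^\alpha|I|\qquad\text{for all }0<\varrho\le R .
\]
\end{theorem}

\begin{proof}
Place the origin at $(x,t)$, and let $r_0=R/(2\tau\Lambda)$ and
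$r_i=(4\tau)^{-i}r_0$. We construct closed intervals
$I=I_0\supset I_1\supset\cdots$ with $|I_i|=\sigma^i|I|$ such that
\[
u\in I_i\quad\text{a.e. in }\ Q^i:=Q\big(\delta\Lambda\,\theta(I_i)\,r_i^p,\,2\tau r_i\big).
\]
For $i=0$ this holds because $Q^0\subset Q(\theta(I)R^p,R)$. Given $I_i$, let
$I_{i+1}$ be the interval provided by Corollary~\ref{reduction} with $r=r_i$. We
have $2\tau r_{i+1}=r_i/2$ and, by \eqref{scale} and $\sigma>\frac12$,
\[
\theta(I_{i+1})\,r_{i+1}^p\le2^{p-1}4^{-p}\,\theta(I_i)\,r_i^p
\le\tfrac14\,\theta(I_i)\,r_i^p .
\]
So $Q^{i+1}$ lies in the cylinder where the corollary gives $u\in I_{i+1}$, and the
induction is complete.

By \eqref{scale} and \eqref{choice},
$\delta\Lambda\,\theta(I_i)\ge\gamma\,\delta\Lambda\,\theta(I)\ge\theta(I)$. Hence
$Q^i\supset Q(\theta(I)r_i^p,r_i)$. Define $\alpha$ by $(4\tau)^{-\alpha}=\sigma$.
If $r_{i+1}<\varrho\le r_i$, then
\[
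\essosc_{Q(\theta(I)\varrho^p,\varrho)}u\le\sigma^i|I|
\le2\Big(\frac{\varrho}{r_0}\Big)^\alpha|I| .
\]
For $r_0<\varrho\le R$ the last bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
Let $0\le u\le M$ with $M>0$. As shown in Section 3, Theorem~\ref{decay} applies
with $I=I_*=[0,M]$ and $\theta:=\theta(I)=M^{q+1-p}$. Given a compact set
$K\subset U\times(T_1,T_2)$, choose $R>0$ such that
\[
B(x,R)\times(t-\theta R^p,t+\theta R^p)\Subset U\times(T_1,T_2)
\qquad\text{for all }(x,t)\in K.
\]
For $(x,t)\in K$ and $\varrho<R/2$, the essential oscillation of $u$ over the open
neighbourhood $Q_{x,t+\theta\varrho^p}(\theta(2\varrho)^p,2\varrho)$ of $(x,t)$ is
then at most $CM(\varrho/R)^\alpha$. Since $K$ is arbitrary, $u$ has a continuous
representative. The neighbourhood contains every point $(x',t')$ with
$|x-x'|\le\varrho$ and $0\le t-t'\le\theta\varrho^p$. Therefore
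\[
|u(x,t)-u(x',t')|\le CM
\left(\frac{|x-x'|+M^{\frac{p-1-q}{p}}\,|t-t'|^{\frac1p}}{R}\right)^{\alpha}
\]
for all $(x,t),(x',t')\in K$, the estimate being trivial when the numerator is at
least $R/2$.
\end{proof}

\begin{remark}\label{signed}
Let $p>2$, $0<q<p-1$ and $\beta(s)=|s|^{q-1}s$ on $I_*=[-M,M]$, and write
$m_I=\max_{s\in I}|s|$. The quotient $(1-\beta(s))/(1-s)$ extends to a positive
continuous function on $[-1,1]$. By homogeneity and symmetry, $\theta(I)$ is
therefore comparable to $m_I^{q-1}|I|^{2-p}$, with constants depending only on $q$.
For $J\subset I$ we have $|J|\le2m_J$, so
\[
m_J\le m_I\le m_J+|I|\le3\,m_J\,\frac{|I|}{|J|} .
\]
Thus \eqref{scale} holds with $\varepsilon=p-1-\max\{1,q\}>0$ and
$\gamma=\gamma(q)$. Theorem~\ref{decay} then gives the interior H\"older continuity
of bounded signed solutions, proved in \cite{BDLS} for the Lebesgue measure, for
all the measures considered here.
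\end{remark}

\end{document}
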